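\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\inter}{\operatorname{int}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Ct}{\mathcal{C}_{\tau}}
\newcommand{\RW}{\mathbf{R}^{W}}

\begin{document}
\title{Metric invariance entropy, minimal partitions and control sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a short proof of Colonius' theorem that the metric invariance
entropy of a set $Q$, taken with respect to a quasi-stationary measure, is
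determined by the invariant control sets in the interior of $Q$. The proof is
a single estimate for an invariant partition with the fewest elements. It shows
that this entropy vanishes if, on every finite time interval, finitely many
controls achieve invariance almost surely, and that it is infinite otherwise.
\end{abstract}
\maketitle

\section{Introduction}

Invariance entropy quantifies the information a controller needs in order to
confine a system to a set $Q$ of states. The topological theory goes back to
Nair, Evans, Mareels and Moran \cite{NEMM04} and is presented in Kawan
\cite{Kawa13}. Colonius \cite{Colo17} defined a measure-theoretic version
$h_{\mu}(Q)$ for systems
\begin{equation}
x_{k+1}=f(x_{k},u_{k}),\quad k\in\mathbb{N}=\{0,1,\ldots\}, \label{system}
\end{equation}
given by metric spaces $M,\Omega$ and a continuous map
$f:M\times\Omega\rightarrow M$. It depends on a probability measure on the
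control range $\Omega$ and on a quasi-stationary measure on $Q$. His main
result, \cite[Theorem 5.7]{Colo17} together with its abstract form
\cite[Theorem 4.3]{Colo17}, says that $h_{\mu}(Q)=h_{\mu}(K)$, where $K$ is
the union of the closures of the invariant $W$-control sets, $W=\inter Q$, and
that this number lies between the maximum and the sum of the entropies of
these closures. (Definitions and statement numbers are those of the arXiv
version of \cite{Colo17}.)

The argument in \cite{Colo17} restricts partitions from $Q$ to $K$, extends
partitions from $K$ to $Q$, and compares the entropies of the resulting
itineraries term by term. No such comparison is needed here. In an invariant
partition with the fewest elements, no control can serve two elements. Together
with the Cauchy--Schwarz inequality, this bounds the entropy of the partition
by $\rho^{\tau}\log(1/\rho)$, where $\tau$ is the time step and $\rho$ is the
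probability of remaining in $Q$ for one unit of time. Hence $h_{\mu}$ takes
only the values $0$ and $\infty$, and an elementary criterion decides between
them (Theorem \ref{dichotomy}). The two theorems of Colonius follow in a few
lines each (Theorems \ref{relative} and \ref{main}), the one on control sets
under fewer hypotheses. One auxiliary assertion in
\cite[Theorem 5.7]{Colo17}, namely that each single closure is invariant in
$Q$, is false as stated. We give a counterexample and the exact condition for
it to hold. The assertions on entropy are proved without this condition.

The closest earlier work is \cite{Colo17} with its predecessors
\cite{Colo16a,Colo16b}. The vanishing of $h_{\mu}(Q)$ in the stationary case
$\rho=1$ is \cite[Remark 2.8]{Colo17}, and the two facts proved in Lemma
\ref{survival} below are also noted in that paper. We know of no earlier
statement of the dichotomy and of no other proof of Colonius' theorem. The
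passage between spanning sets and invariant partitions is standard, cf.
\cite[Chapter 2]{Kawa13}. Our entropy estimates adapt two classical devices,
the comparison of Shannon entropy with R\'{e}nyi entropy of order $1/2$ and the
bound on entropy by code lengths satisfying Kraft's inequality, cf. R\'{e}nyi
\cite{Reny61} and Cover and Thomas \cite{CoveT06}. Other measure-theoretic
invariance entropies are due to Wang, Huang and Sun \cite{WangHS19} and Nie,
Wang and Huang \cite{NieWH22}; nothing is claimed about those.

The paper is organized as follows. Section \ref{Section2} recalls the
definitions and proves the dichotomy. As by-products, it recovers the results
of \cite{Colo17} on semi-conjugacy and on topological invariance entropy, and
shows that $h_{\mu}$ equals the incremental invariance entropy. Section
\ref{Section3} treats subsets which are invariant in $Q$, and Section
\ref{Section4} treats invariant $W$-control sets. The proofs of Theorems
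\ref{relative} and \ref{main} use only Lemma \ref{survival} and Theorem
\ref{dichotomy}.

\textbf{Notation.} The solution of (\ref{system}) for the initial state $x$
and the control $u\in\U:=\Omega^{\mathbb{N}}$ is $x_{k}=\varphi(k,x,u)$. A
control $v\in\Omega^{\tau}$ \emph{keeps $x$ in $L$} if $\varphi(k,x,v)\in L$
for $k=1,\ldots,\tau$. Logarithms are natural and $0\log0=0$. As is implicit
in \cite{Colo17}, the map $f$ is measurable for the product of the Borel
$\sigma$-algebras; this is automatic if $M$ or $\Omega$ is separable.

\section{The values of metric invariance entropy\label{Section2}}

In this section we recall the construction from \cite{Colo17} and determine
the number it produces.

Fix a closed set $Q\subset M$ and a Borel probability measure $\nu$ on
$\Omega$, and put $p(x,B):=\nu\{\omega\mid f(x,\omega)\in B\}$. Let $\eta$ be
a \emph{quasi-stationary measure}, that is, a Borel probability measure on $Q$
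such that for some $\rho\in(0,1]$
\begin{equation}
\int_{Q}p(x,B)\,\eta(dx)=\rho\,\eta(B)\quad\text{for all Borel sets }
B\subset Q. \label{quasi}
\end{equation}
We regard the $x_{k}$ and $u_{k}$ as random variables on $\U\times M$ with the
measure $\mu:=\nu^{\mathbb{N}}\times\eta$. With the left shift $\theta$ on
$\U$, let $S(u,x):=(\theta u,f(x,u_{0}))$.

Let $L\subset Q$ be a Borel set and $\tau\geq1$. An \emph{invariant
$(L,\eta)$-partition} $\Ct$ consists of a Borel partition
$\{P_{1},\ldots,P_{q}\}$ of $L$ and controls $F_{b}\in U_{b}$,
$b=1,\ldots,q$, where
\[
U_{b}:=\{v\in\Omega^{\tau}\mid v\text{ keeps }\eta\text{-a.a. }x\in P_{b}
\text{ in }L\}.
\]
The sets $U_{b}$ are measurable by Fubini's theorem. For a letter $b$ and a
word $a=[a_{0},\ldots,a_{n-1}]$ of length $|a|=n$ over $\{1,\ldots,q\}$ put
\[
A_{b}:=\{u\in\U\mid(u_{0},\ldots,u_{\tau-1})\in U_{b}\}\times P_{b},\qquad
D_{a}:=\bigcap_{i=0}^{n-1}S^{-i\tau}A_{a_{i}},
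\]
with $D_{\emptyset}:=\U\times Q$ for the empty word. The sets $D_{a}$ with
$|a|=n$ are pairwise disjoint. The word $a$ is \emph{admissible} if the
concatenated control $u_{a}:=(F_{a_{0}},\ldots,F_{a_{n-1}})$ satisfies
\begin{equation}
\eta\{x\mid\varphi(i\tau,x,u_{a})\in P_{a_{i}}\text{ for }i=0,\ldots,n-1\}>0.
\label{admissible}
\end{equation}

\begin{definition}[{\cite[Definition 2.4 and Section 4]{Colo17}}]
\label{entropy}
With $p_{a}:=\rho^{-(n-1)\tau}\mu(D_{a})$ for $|a|=n$, let
\[
H_{n}(\Ct):=-\sum_{\substack{|a|=n\\ a\text{ admissible}}}p_{a}\log p_{a},
\qquad h_{\mu}(\Ct):=\limsup_{n\rightarrow\infty}\frac{H_{n}(\Ct)}{n\tau}.
\]
The \emph{metric invariance entropy} of $L$ is
\[
h_{\mu}(L):=\limsup_{\tau\rightarrow\infty}\,\inf_{\Ct}h_{\mu}(\Ct).
\]
Here $\Ct$ ranges over the invariant $(L,\eta)$-partitions with time step
$\tau$, and $\inf\emptyset=\infty$.
\end{definition}

Quasi-stationarity enters only through the following lemma on the events
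\[
E_{k}:=\{x_{0},\ldots,x_{k}\in Q\}.
\]

\begin{lemma}
\label{survival}
(i) For measurable $Z\subset\U\times Q$ one has
$\mu(E_{k}\cap S^{-k}Z)=\rho^{k}\mu(Z)$.

(ii) If $|a|=n$, then $\mu(D_{a}\setminus E_{n\tau})=0$. Consequently,
\begin{equation}
\sum_{|a|=n}\mu(D_{a})\leq\rho^{n\tau}. \label{mass}
\end{equation}
\end{lemma}

\begin{proof}
(i) The sequence $\theta^{k}u$ has law $\nu^{\mathbb{N}}$ and is independent
of $x_{0},\ldots,x_{k}$. Hence (\ref{quasi}) gives
$\mu(E_{k}\cap\{x_{k}\in B\})=\rho^{k}\eta(B)$ by induction on $k$, and (i)
follows from $S^{k}(u,x)=(\theta^{k}u,x_{k})$.

(ii) By Fubini's theorem and the definition of $U_{b}$, the set
$A_{b}\setminus E_{\tau}$ is null. The first claim now follows by induction
from (i) and
\[
D_{ab}\setminus E_{(n+1)\tau}\subset(D_{a}\setminus E_{n\tau})\cup
\bigl(E_{n\tau}\cap S^{-n\tau}(A_{b}\setminus E_{\tau})\bigr).
\]
It implies (\ref{mass}), since the $D_{a}$ are disjoint and
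$\mu(E_{n\tau})=\rho^{n\tau}$.
\end{proof}

Call $\mathcal{R}\subset\Omega^{\tau}$ a \emph{$\tau$-spanning set} for $L$ if
$\eta$-almost every $x\in L$ is kept in $L$ by some element of $\mathcal{R}$.
Call $L$ \emph{finitely spanned} if it has a finite $\tau$-spanning set for
every $\tau\geq1$.

\begin{theorem}
\label{dichotomy}
Let $L\subset Q$ be a Borel set.

(i) If $\Ct$ has the fewest elements among the invariant $(L,\eta)$-partitions
with time step $\tau$, then $h_{\mu}(\Ct)\leq\rho^{\tau}\log(1/\rho)$.

(ii) One has $h_{\mu}(L)=0$ if $L$ is finitely spanned, and
$h_{\mu}(L)=\infty$ otherwise.
\end{theorem}

\begin{proof}
(i) The sets $U_{b}$ are pairwise disjoint. Indeed, if
$v\in U_{b}\cap U_{b'}$ with $b\neq b'$, we could replace $P_{b}$ and $P_{b'}$
by their union, with the control $v$. Thus the numbers
$w_{b}:=\nu^{\tau}(U_{b})$ satisfy
\begin{equation}
w_{1}+\cdots+w_{q}\leq1. \label{kraft}
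\end{equation}
For $|a|=n$, the event $D_{a}$ and the state $x_{n\tau}$ depend only on
$x,u_{0},\ldots,u_{n\tau-1}$. The next $\tau$ control values are independent
of these, so $\mu(D_{ab})=\mu(D_{a}\cap\{x_{n\tau}\in P_{b}\})\,w_{b}$. By the
Cauchy--Schwarz inequality and (\ref{kraft}),
$\sum_{b}\sqrt{\mu(D_{ab})}\leq\sqrt{\mu(D_{a})}$. Induction yields
\begin{equation}
\sum_{|a|=n}\sqrt{\mu(D_{a})}\leq1. \label{roots}
\end{equation}
Put $c:=\rho^{(n-1)\tau}\leq1$, so that $cp_{a}=\mu(D_{a})$. As
$\log t\leq\sqrt{t}$ for $t>0$, we get for $p_{a}>0$
\[
-p_{a}\log p_{a}=p_{a}\log\frac{1}{c}+p_{a}\log\frac{c}{p_{a}}
\leq p_{a}\log\frac{1}{c}+\sqrt{\mu(D_{a})}.
\]
Sum over the admissible words. Since $\sum_{a}p_{a}\leq\rho^{\tau}$ by
(\ref{mass}), inequality (\ref{roots}) gives
\[
H_{n}(\Ct)\leq(n-1)\tau\,\rho^{\tau}\log(1/\rho)+1,
\]
which proves (i).

(ii) The controls $F_{b}$ of an invariant partition form a finite
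$\tau$-spanning set. Conversely, a finite $\tau$-spanning set gives an
invariant partition: sort the points of $L$ according to the first control
that keeps them in $L$, and add the remaining null set to any element. Hence,
if $L$ is finitely spanned, (i) applies for every $\tau$, and $h_{\mu}(L)=0$
because $\rho^{\tau}\log(1/\rho)\rightarrow0$ for each $\rho\in(0,1]$.
Otherwise, for some $\tau$ there is no finite $\tau$-spanning set. Since
controls can be truncated, the same holds for all larger $\tau$, and
$h_{\mu}(L)=\infty$.
\end{proof}

This is all that Theorems \ref{relative} and \ref{main} require. Before
turning to them we note some other consequences.

The \emph{incremental invariance entropy} $h_{\mu}^{inc}(L)$ of
\cite[Definition 2.10]{Colo17} arises when $H_{n}(\Ct)$ in Definition
\ref{entropy} is replaced by $I_{0}+\cdots+I_{n-1}$, where
\[
I_{j}:=\rho^{-j\tau}\sum_{|a|=j}\ \sum_{b:\,ab\text{ admissible}}
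\mu(D_{ab})\log\frac{m_{a}}{\mu(D_{ab})},\qquad
m_{a}:=\sum_{b:\,ab\text{ admissible}}\mu(D_{ab}),
\]
and terms with $\mu(D_{ab})=0$ are omitted. Its relation to $h_{\mu}$ is left
open in \cite{Colo17}.

\begin{proposition}
\label{incremental}
For every Borel set $L\subset Q$ one has $h_{\mu}^{inc}(L)=h_{\mu}(L)$.
\end{proposition}

\begin{proof}
If $L$ is not finitely spanned, both infima are over the empty set for large
$\tau$. Otherwise take $\Ct$ with the fewest elements. From $\log t\leq t$ we
get
\[
\mu(D_{ab})\log\frac{m_{a}}{\mu(D_{ab})}\leq
\mu(D_{ab})\log\frac{1}{w_{b}}+m_{a}w_{b}.
\]
By Lemma \ref{survival},
$\sum_{|a|=j}\mu(D_{ab})\leq\rho^{j\tau}\eta(P_{b})w_{b}$ and
$\sum_{|a|=j}m_{a}\leq\rho^{j\tau}$. With (\ref{kraft}) this gives
$I_{j}\leq1-\sum_{b}\eta(P_{b})w_{b}\log w_{b}\leq2$. So the incremental
entropy of $\Ct$ is at most $2/\tau$, and $h_{\mu}^{inc}(L)=0$.
\end{proof}

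Thus all results below also hold for $h_{\mu}^{inc}$. Next recall that the
topological invariance entropy of a compact controlled invariant set $Q$ is
$h_{inv}(Q)=\lim_{\tau\rightarrow\infty}\frac{1}{\tau}\log r_{inv}(\tau,Q)$,
where $r_{inv}(\tau,Q)\leq\infty$ is the least number of controls in
$\Omega^{\tau}$ needed to keep every point of $Q$ in $Q$.

\begin{corollary}
\label{consequences}
(i) If $Q$ is compact and controlled invariant, then
$h_{\mu}(Q)\leq h_{inv}(Q)$.

(ii) If $f(\hat{Q}\times\hat{\Omega})\subset\hat{Q}$ for sets
$\hat{Q}\subset Q$ and $\hat{\Omega}\subset\Omega$ of full measure, then
$\rho=1$ and $h_{\mu}(Q)=h_{\mu}^{inc}(Q)=0$.
\end{corollary}

\begin{proof}
(i) If $h_{inv}(Q)<\infty$, then $Q$ is finitely spanned.

(ii) Taking $B=Q$ in (\ref{quasi}) gives $\rho=1$, and any single control in
$\hat{\Omega}^{\tau}$ forms a $\tau$-spanning set for $Q$.
\end{proof}

Part (i) is \cite[Theorem 2.16]{Colo17}. The notion of semi-conjugacy in
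\cite[Definition 2.12]{Colo17} includes the hypothesis of (ii) for both
systems. Hence (ii) contains \cite[Theorem 2.13]{Colo17}, by which a
semi-conjugacy preserves $\rho$ and decreases neither entropy.

The following example shows that the bound in Theorem \ref{dichotomy}(i) is
sharp.

\begin{example}
\label{doubling}
Let $f(x,\omega)=2x-\omega$ on $M=\mathbb{R}$, with $\nu$ uniform on
$\Omega=\{0,1\}$. Lebesgue measure $\lambda$ on $Q=[0,1]$ is quasi-stationary
with $\rho=1/2$. The points kept in $Q$ by $v\in\Omega^{\tau}$ form a dyadic
interval of length $2^{-\tau}$, which determines $v$ and is mapped affinely
onto $Q$. The partition into these intervals has $2^{n\tau}$ words of length
$n$, all admissible, with $\mu(D_{a})=4^{-n\tau}$. Hence
$H_{n}=(n+1)\tau2^{-\tau}\log2$.

Modulo null sets, every invariant partition refines this one, and its sets
$D_{a}$ subdivide the ones just described. Moreover, if $\mu(D_{a})>0$, then
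$\mu(D_{a})$ is $2^{-n\tau}$ times the number in (\ref{admissible}), so $a$ is
admissible. Since subdivision does not decrease entropy,
\[
\inf_{\Ct}h_{\mu}(\Ct)=2^{-\tau}\log2=\rho^{\tau}\log(1/\rho).
\]
Here $h_{\mu}(Q)=0$, while $h_{inv}(Q)=\log2$.
\end{example}

\section{Entropy of relatively invariant subsets\label{Section3}}

In this section we prove \cite[Theorem 4.3]{Colo17} under its original
hypotheses. By Proposition \ref{incremental}, this includes
\cite[Theorem 4.6]{Colo17}, the version of part (i) for incremental entropy.

\begin{definition}
A set $K\subset Q$ is \emph{invariant in $Q$} if
$f(K,\Omega)\cap Q\subset K$. A measurable map $g:Q\rightarrow M$ is
\emph{nonsingular} if $\eta(g^{-1}Z)=0$ for every $\eta$-null set
$Z\subset Q$.
\end{definition}

\begin{theorem}
\label{relative}
Let $K$ be closed and invariant in $Q$.

(i) One has $h_{\mu}(K)\leq h_{\mu}(Q)$.

(ii) Let $Q$ be covered by measurable sets $V^{1},\ldots,V^{N}$. Assume that
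for each $j$ there are $v^{j}\in\U$ and $\tau^{j}\in\mathbb{N}$ such that
$\varphi(\tau^{j},\cdot,v^{j})$ is nonsingular and $\eta$-a.a. $x\in V^{j}$
satisfy
\[
\varphi(k,x,v^{j})\in Q\quad(1\leq k\leq\tau^{j}),\qquad
\varphi(\tau^{j},x,v^{j})\in K.
\]
Then $h_{\mu}(K)=h_{\mu}(Q)$.

(iii) If, in addition, $K$ is the disjoint union of closed sets
$K_{1},\ldots,K_{m}$ which are invariant in $Q$, then
\[
\max_{i}h_{\mu}(K_{i})\leq h_{\mu}(Q)\leq\sum_{i=1}^{m}h_{\mu}(K_{i}).
\]
\end{theorem}

\begin{proof}
By Theorem \ref{dichotomy}(ii), we only have to check in each inequality that
finite spanning sets for the right hand side yield finite spanning sets for
the left hand side.

(i) A control that keeps $x\in K$ in $Q$ keeps it in $K$. So a $\tau$-spanning
set for $Q$ is one for $K$.

(ii) Let $\mathcal{R}$ be a finite $\tau$-spanning set for $K$, with
exceptional null set $Z\subset K$. By nonsingularity,
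$\varphi(\tau^{j},x,v^{j})\in K\setminus Z$ for $\eta$-a.a. $x\in V^{j}$.
Hence the finitely many controls $(v_{0}^{j},\ldots,v_{\tau^{j}-1}^{j},v)$
with $1\leq j\leq N$ and $v\in\mathcal{R}$, truncated to length $\tau$, form a
$\tau$-spanning set for $Q$. Thus $h_{\mu}(Q)\leq h_{\mu}(K)$.

(iii) The first inequality is (i). The second follows from (ii), because the
union of $\tau$-spanning sets for the $K_{i}$ is a $\tau$-spanning set for $K$.
\end{proof}

Our proof relies on the limit $\tau\rightarrow\infty$ and on the factor
$\rho^{-(n-1)\tau}$ in Definition \ref{entropy}. The next example shows that
the theorem itself depends on both.

\begin{example}
\label{normalization}
Add an isolated point $\ast$ to the state space of Example \ref{doubling}. Let
$\nu$ be uniform on $\Omega=\{0,1\}^{2}$ and
\[
f(x,(\alpha,\beta))=2x-\alpha\quad(x\in\mathbb{R}),\qquad
f(\ast,(\alpha,0))=\ast,\qquad f(\ast,(\alpha,1))=2.
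\]
Then $K=[0,1]$ is invariant in $Q=K\cup\{\ast\}$, and
$\eta=\frac{1}{2}(\lambda+\delta_{\ast})$ is quasi-stationary with $\rho=1/2$.
For $K$, all masses in Example \ref{doubling} are halved. So the infimum for
time step $\tau$ is $2^{-\tau-1}\log2$, attained by the dyadic partition
$\Ct^{K}$.

Adding $\ast$ to the first dyadic interval $P_{1}$ gives an invariant
$(Q,\eta)$-partition $\Ct^{Q}$ with $w_{1}=4^{-\tau}$ and $w_{b}=2^{-\tau}$
for $b\neq1$. Thus $s:=\sum_{b}w_{b}<1$. Every word $a\neq[1,\ldots,1]$ of
length $n$ has
$p_{a}=2^{-\tau-1}\prod_{i}w_{a_{i}}\geq2^{-\tau-1}4^{-n\tau}$. Therefore
\[
H_{n}(\Ct^{Q})\leq1/e+s^{n}(2n\tau+\tau+1)\log2,
\]
and $h_{\mu}(\Ct^{Q})=0<h_{\mu}(\Ct^{K})$.

So restriction to $K$ can increase the entropy of a partition, contrary to an
intermediate claim in the proof of \cite[Theorem 4.3(i)]{Colo17}, and Theorem
\ref{relative}(i) has no analogue for a fixed time step. Furthermore,
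normalizing by $\rho^{-n\tau}$ instead of $\rho^{-(n-1)\tau}$ would multiply
every $h_{\mu}(\Ct)$ by $\rho^{-\tau}$. Then $K$ would have entropy
$\frac{1}{2}\log2$ and $Q$ would have entropy $0$.
\end{example}

\section{Reduction to invariant $W$-control sets\label{Section4}}

In this section we prove the theorem on control sets. Let $W:=\inter Q$. For
$x\in Q$, the $W$-reachable set is
\[
\RW(x):=\{\varphi(k,x,v)\mid k\geq1\text{ and }v\in\Omega^{k}\text{ keeps }x
\text{ in }W\}.
\]

\begin{definition}
A nonvoid set $D\subset W$ is a \emph{$W$-control set} if it is maximal among
the subsets of $W$ with the following property: for each $x\in D$, one has
$D\subset\cl\RW(x)$ and some solution starting at $x$ stays in $D$ forever. It
is an \emph{invariant $W$-control set} if, moreover, $\RW(x)\subset\cl D$ for
all $x\in D$.
\end{definition}

\begin{theorem}
\label{main}
Let $Q$ be compact and let $D_{1},\ldots,D_{\ell}$ be invariant $W$-control
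sets such that, for every $x\in Q$, the set $\cl\RW(x)$ contains one of them.
Put $K:=\bigcup_{i=1}^{\ell}\cl D_{i}$.

(i) If $f(K,\Omega)\cap(\partial Q\setminus K)=\emptyset$, then $K$ is
invariant in $Q$. The set $\cl D_{i}$ is invariant in $Q$ if and only if
\begin{equation}
f(\cl D_{i},\Omega)\cap(\partial Q\setminus\cl D_{i})=\emptyset.
\label{boundary}
\end{equation}

(ii) Whether or not the conditions in (i) hold, for every $\nu$ and every
quasi-stationary measure $\eta$ one has
\begin{equation}
\max_{i}h_{\mu}(\cl D_{i})\leq h_{\mu}(K)=h_{\mu}(Q)\leq
\sum_{i=1}^{\ell}h_{\mu}(\cl D_{i}). \label{chain}
\end{equation}
In fact, all these entropies vanish.
\end{theorem}

\begin{proof}
Let $L$ be any of the sets $\cl D_{i}$, $K$ and $Q$. Then
\begin{equation}
f(L,\Omega)\cap W\subset L. \label{inside}
\end{equation}
It suffices to check this for $L=\cl D_{i}$. If $y_{n}\in D_{i}$ converge to
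$x$ and $f(x,\omega)$ lies in the open set $W$, then
$f(y_{n},\omega)\in\RW(y_{n})\subset\cl D_{i}$ for large $n$, and so
$f(x,\omega)\in\cl D_{i}$. Since $Q=W\cup\partial Q$, assertion (i) follows
from (\ref{inside}).

For every $x\in Q$ the set $\RW(x)$ is nonvoid, so $f(x,\omega)\in W$ for some
$\omega$. By compactness, there is a finite set $\Omega_{0}\subset\Omega$ such
that the open sets $f(\cdot,\omega)^{-1}W$, $\omega\in\Omega_{0}$, cover $Q$.
By (\ref{inside}), each point of $L$ is then mapped into $L$ by some
$\omega\in\Omega_{0}$. Hence $\Omega_{0}^{\tau}$ is a $\tau$-spanning set for
$L$ for every $\tau$, and $h_{\mu}(L)=0$ by Theorem \ref{dichotomy}.
\end{proof}

\begin{remark}
\label{hypotheses}
In \cite[Theorem 5.7]{Colo17}, the relations (\ref{chain}) are stated under
the following additional hypotheses:
\begin{itemize}
\item $Q=\cl W$, and for every $x\in W$ both $\RW(x)$ and
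$\mathbf{C}^{W}(x):=\{y\in W\mid x\in\RW(y)\}$ have nonvoid interior;
\item the $D_{i}$ are all the invariant $W$-control sets, and each contains a
point $x$ with $x\in\inter\mathbf{C}^{W}(x)$;
\item the sets $\cl D_{i}$ are pairwise disjoint, and
$f(K,\Omega)\cap(\partial Q\setminus K)=\emptyset$;
\item the maps $f(\cdot,\omega)$ are nonsingular.
\end{itemize}
None of them was used for (\ref{chain}). That theorem also asserts, under the
first three, that $K$ and every $\cl D_{i}$ are invariant in $Q$. For $K$ this
is Theorem \ref{main}(i). For $\cl D_{i}$, the proof in \cite{Colo17} applies
the boundary condition in the form (\ref{boundary}), which does not follow
from the condition on $K$, as we now show.
\end{remark}

\begin{example}
Let $M=\mathbb{R}$, $\Omega=[0,2]$ and $Q=[0,1]\cup[2,3]$. Let
$f(x,\omega)=g(x)+\omega$, where $g$ is continuous with $g=0$ on $[0,1]$ and
$g=2$ on $[2,3]$. Put $D_{1}=(0,1)$ and $D_{2}=(2,3)$. Then $\RW(x)=D_{i}$ for
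$x\in\cl D_{i}$, and $\mathbf{C}^{W}(x)=D_{i}$ for $x\in D_{i}$. Hence $D_{1}$
and $D_{2}$ are the invariant $W$-control sets, and $K=Q$. The assumptions of
Theorem \ref{main} and the first three hypotheses in Remark \ref{hypotheses}
hold. But $f(1/2,2)=2\in Q\setminus\cl D_{1}$, so $\cl D_{1}$ is not invariant
in $Q$.
\end{example}

It remains to find an entropy based on quasi-stationary measures which can
take finite positive values and is still determined by the invariant
$W$-control sets. By Example \ref{normalization}, merely normalizing by
$\rho^{-n\tau}$ would lose monotonicity for subsets invariant in $Q$.

\end{document}
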